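\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Open problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tcap}{\widetilde{\mathrm{cap}}}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\Lip}{\mathrm{Lip}_0}

\title[Optimal Maz'ya-type bounds]{Optimal Maz'ya-type bounds for fractional Poincar\'e-Sobolev constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to factors depending only on $N$ and $p$, the two best constants in the comparison between the fractional Poincar\'e-Sobolev constant $\lambda^s_{p,q}$ of an open subset of $\R^N$ and its capacitary inradius. The result holds for all $1\le p<\infty$, $0<s<1$, $p\le q<p^*_s$ and for every negligibility parameter $0<\gamma<1$. In particular, it answers a question of Bozzola and Talluri. For $q=p>1$ and $\gamma\nearrow1$, the best lower constant grows like $(1-\gamma)^{-sp/N}$ and the best upper constant like $(1-\gamma)^{-\max\{sp,\,p-1\}}$, with a logarithmic correction when $sp=p-1$. For the fractional Cheeger constant we compute the best upper constant exactly.
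\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview and goal of the paper}
Let $N\ge1$, $1\le p<\infty$ and $0<s<1$. Let $p\le q<p^*_s$, where $p^*_s=Np/(N-sp)$ if $sp<N$ and $p^*_s=\infty$ otherwise. For a non-empty open set $\Omega\subseteq\R^N$ we consider
\[
\lambda^s_{p,q}(\Omega)=\inf_{w\in C^\infty_0(\Omega)\setminus\{0\}}\frac{[w]^p_{W^{s,p}(\R^N)}}{\|w\|^p_{L^q(\Omega)}},\qquad\text{where}\quad
[w]^p_{W^{s,p}(A)}=\iint_{A\times A}\frac{|w(x)-w(y)|^p}{|x-y|^{N+sp}}\,dx\,dy .
\]
This number is positive exactly when the homogeneous space $\mathcal D^{s,p}_0(\Omega)$ embeds in $L^q(\Omega)$. We set
\[
\alpha=sp-N+N\,\frac pq,\qquad \theta=\frac{\alpha}{sp}\in(0,1],
\]
so that $\lambda^s_{p,q}(r\,\Omega)=r^{-\alpha}\lambda^s_{p,q}(\Omega)$.

Sets of zero capacity affect the inradius but not $\lambda^s_{p,q}$. To compare $\lambda^s_{p,q}(\Omega)$ with a length, one therefore allows the inscribed balls to contain a part of $\R^N\setminus\Omega$, measured by the relative capacity
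\[
\tcap_{s,p}(\Sigma;B)=\inf\Big\{[\varphi]^p_{W^{s,p}(\R^N)}:\ \varphi\in C^\infty_0(B),\ \varphi\ge1\text{ on }\Sigma\Big\},\qquad \Sigma\subseteq B\text{ compact}.
\]

\begin{definition}[see {\cite[Definition 1.2]{BT}}]
Let $0<\gamma<1$. We call a ball $B_r(x_0)$ \emph{$\gamma$-admissible} for $\Omega$ if
\[
\tcap_{s,p}\big(\overline{B_r(x_0)}\setminus\Omega;B_{2r}(x_0)\big)\le\gamma\,\tcap_{s,p}\big(\overline{B_r(x_0)};B_{2r}(x_0)\big).
\]
The \emph{fractional capacitary inradius} $R^s_{p,\gamma}(\Omega)$ is the supremum of the radii of these balls.
\end{definition}

In the local case, two-sided bounds in terms of such a radius go back to Maz'ya, for small $\gamma$; see \cite[Theorem 15.4.1]{Maz}. The smallness assumption was removed by Maz'ya and Shubin \cite{MS} for $p=2$, and by Bozzola and Brasco \cite{BB} for $1\le p\le N$. In the nonlocal case, Bozzola and Talluri \cite[Theorems 1.4 and 1.5]{BT} proved that for $sp\le N$
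\begin{equation}\label{eq:BT}
\gamma\,\sigma(N,p,s,q)\,R^s_{p,\gamma}(\Omega)^{-\alpha}\le\lambda^s_{p,q}(\Omega)\le\mathcal C(N,p,s,q,\gamma)\,R^s_{p,\gamma}(\Omega)^{-\alpha}.
\end{equation}
Their upper bound requires $\gamma<\gamma_0(N,p,s)$, and its constant is of order $(\gamma_0-\gamma)^{-p-s(p-1)}$ near the threshold. They obtain $\gamma_0=1$ for $p=1$, and ask whether one can take $\gamma_0=1$ for $p>1$.

More recently, Chen, Frank, Xiao, Yang, Yuan and Zhang \cite{CFXYYZ} proved sharp Hardy inequalities for a pointwise version of this radius, for $p>1$ and including $sp>N$. They also discuss bounds for $\lambda^s_{p,p}$ by the capacitary inradius and their sharpness for small $\gamma$. We therefore claim no novelty for the regime $\gamma\searrow0$ with $q=p>1$ and $s$ fixed.

Our goal is to find the size of both best constants in \eqref{eq:BT} on the whole interval $0<\gamma<1$, uniformly in $s$ and $q$.

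\subsection{Main Theorems}
We set
\[
\gamma_*=\frac{\tcap_{s,p}(\{0\};B_2)}{\tcap_{s,p}(\overline{B_1};B_2)},\qquad
\Phi(\gamma)=\begin{cases}(\gamma+\gamma_*)\,(1-\gamma)^{-\frac{sp}{N}},&\text{if }p>1,\\ \gamma,&\text{if }p=1.\end{cases}
\]
It is classical that $\gamma_*=0$ if and only if $sp\le N$. We use the convention $\infty^{-\alpha}=0$.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $1\le p<\infty$. There are $c,C>0$, depending only on $N$ and $p$, with the following property. For all $0<s<1$, $p\le q<p^*_s$, $0<\gamma<1$ and every non-empty open set $\Omega\subseteq\R^N$,
\[
\lambda^s_{p,q}(\Omega)\ge c\,\Phi(\gamma)^\theta\,\lambda^s_{p,q}(B_1)\,R^s_{p,\gamma}(\Omega)^{-\alpha}.
\]
For all such $s,q,\gamma$ there is an open set with $0<R^s_{p,\gamma}(\Omega)<\infty$ satisfying the reverse inequality with $C$ in place of $c$.
\end{theorem}

For $p>1$ let $p'=p/(p-1)$, $a=sp'$ and
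\begin{equation}\label{eq:G}
G(\ell)=\int_0^1\min\Big\{1,\frac\ell t\Big\}^{a}dt=
\begin{cases}\dfrac{\ell^{a}-a\,\ell}{1-a},&\text{if }a\ne1,\\[6pt] \ell\log(e/\ell),&\text{if }a=1.\end{cases}
\end{equation}
This is an increasing bijection of $(0,1]$ onto itself. We define
\[
\Psi(\gamma)=\ell_\gamma^{-sp},\qquad\text{where}\quad
\ell_\gamma=\begin{cases}G^{-1}(1-\gamma),&\text{if }p>1,\\ 1-\gamma^{\frac1{N-s}},&\text{if }p=1.\end{cases}
\]

\begin{theorem}[Upper bound]\label{thm:upper}
Let $1\le p<\infty$. There are $c,C>0$, depending only on $N$ and $p$, with the following property. For all $0<s<1$, $p\le q<p^*_s$, $0<\gamma<1$ and every non-empty open set $\Omega\subseteq\R^N$,
\[
\lambda^s_{p,q}(\Omega)\le C\,\Psi(\gamma)^\theta\,\lambda^s_{p,q}(B_1)\,R^s_{p,\gamma}(\Omega)^{-\alpha}.
\]
For all such $s,q,\gamma$ there is an open set with $0<R^s_{p,\gamma}(\Omega)<\infty$ satisfying the reverse inequality with $c$ in place of $C$.
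\end{theorem}

Thus one can always take $\gamma_0=1$, and the condition $sp\le N$ is not needed.

\begin{remark}[A transition at $s=1/p'$]
For fixed $s$ and $\gamma\nearrow1$, the order of $\Psi(\gamma)$ is
\[
\Big(\frac1{1-\gamma}\Big)^{p-1}\ \text{if }sp<p-1,\qquad
\Big(\frac{|\log(1-\gamma)|}{1-\gamma}\Big)^{p-1}\ \text{if }sp=p-1,\qquad
\Big(\frac1{1-\gamma}\Big)^{sp}\ \text{if }sp>p-1 .
\]
For the fractional Laplacian the transition occurs at $s=1/2$. For fixed $\gamma$, both $\Phi$ and $\Psi$ stay between positive constants independent of $s$ (see \eqref{eq:Gscale}). Hence the best constants behave like $\lambda^s_{p,q}(B_1)$ as $s\searrow0$ and $s\nearrow1$. Note also that for $q>p$ the factor $\gamma$ in \eqref{eq:BT} improves to $\gamma^\theta$.
\end{remark}

\begin{corollary}
Let $1\le p<\infty$, $0<s<1$ and $p\le q<p^*_s$. Then $\mathcal D^{s,p}_0(\Omega)\hookrightarrow L^q(\Omega)$ if and only if $R^s_{p,\gamma}(\Omega)<\infty$ for one, and then for every, $0<\gamma<1$.
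\end{corollary}

For the fractional Cheeger constant $h_s=\lambda^s_{1,1}$ we obtain the exact value of the upper constant. We write $P_s(E)=[1_E]_{W^{s,1}(\R^N)}$ and $B_0=\emptyset$.

\begin{theorem}[Sharp upper bound for the Cheeger constant]\label{thm:cheeger}
Let $0<s<1$ and $0<\gamma<1$. For every non-empty open set $\Omega\subseteq\R^N$ we have $h_s(\Omega)\le H(\gamma)\,R^s_{1,\gamma}(\Omega)^{-s}$, where
\[
H(\gamma)=\max_{0\le t\le\gamma^{1/(N-s)}}\frac{P_s(B_1\setminus B_t)+(\gamma-t^{N-s})\,P_s(B_1)}{|B_1\setminus B_t|}.
\]
No smaller constant has this property.
\end{theorem}

\subsection{Strategy of the proofs}
We first reduce to $q=p$, by combining Maz'ya's truncation method \cite{Maz} with Lieb's averaging over translations \cite{Lieb}. Suppose then that $p>1$ and that $s(1-s)\lambda^s_{p,p}(\Omega)=\ell^{-sp}$ with $\ell$ small. The question is how much the capacity of $\overline{B_1}$ can drop when a translate of $\Omega$ is removed. We answer it by expanding the energy around the capacitary potential of the ball. The linear term is given by the equilibrium measure $\mu$, which behaves like $(1-s)(1-|x|)^{-s}dx$.

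\vskip.2cm\noindent
\emph{Comments on the proof of Theorem \ref{thm:lower}.} The set $\Omega$ almost contains a ball of radius comparable to $\ell$. If this ball is centered on $\partial B_1$, where $\mu$ is largest, the capacity drops by a multiple of $\ell^N$. The bound is attained, up to constants, by balls and by periodically perforated spaces.

\vskip.2cm\noindent
\emph{Comments on the proof of Theorem \ref{thm:upper}.} The potential is constant on $B_1$, so the remainder of the expansion controls the energy on $B_1\times B_1$. This limits the drop to a multiple of $G(\ell)$. The transition occurs because $(1-|x|)^{-s}\in L^{p'}(B_1)$ only when $sp'<1$. The bound is attained, up to constants, by unions of thin parallel slices.

\vskip.2cm
For $p=2$ the absolute equilibrium measure of a ball is explicit, see \cite{Lan}. For general $p$ and fixed $s$, the behaviour of $\mu$ corresponds to the boundary estimate of \cite{IMS} and the Hopf lemma of \cite{DQ}. We need constants independent of $s$, and we obtain them by direct variational arguments.

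\begin{problem}
Apart from Theorem \ref{thm:cheeger}, we identify the best constants only up to factors depending on $N$ and $p$. Find their exact values, or their exact asymptotics as $\gamma\nearrow1$.
\end{problem}

\subsection{Plan of the paper}
Section \ref{sec:prelim} contains notation and elementary estimates. Section \ref{sec:balls} studies balls, separately for $p=1$ and $p>1$. Section \ref{sec:poincare} deals with general open sets and reduces the problem to $q=p$. The Main Theorems are proved in Section \ref{sec:proofs}. Appendix \ref{sec:app} solves the fractional Cheeger problem in a spherical shell.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and functional spaces}
The symbols $\lesssim$, $\gtrsim$, $\asymp$ and the letters $c,C$ always involve positive constants \emph{depending only on $N$ and $p$}, unless another dependence is displayed. We write $\omega_N=|B_1|$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^N)}$, and we normalize the energy:
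\[
K(z)=\frac{s(1-s)}{|z|^{N+sp}},\quad d\nu=K(x-y)\,dx\,dy,\quad Dw=w(x)-w(y),\quad \E(w;A)=\iint_{A\times A}|Dw|^p\,d\nu .
\]
We also set
\[
\E(w)=\E(w;\R^N),\quad \Lambda_q=s(1-s)\lambda^s_{p,q},\quad \Lambda=\Lambda_p,\quad \Cp=s(1-s)\,\tcap_{s,p},\quad R_\gamma=R^s_{p,\gamma}.
\]
The space $\Lip(A)$ consists of the Lipschitz functions with compact support in $A$, and
\[
X=\big\{w\in W^{s,p}(\R^N):\ w=0\text{ a.e. outside }B_2\big\}.
\]
A \emph{cut-off of scale $h$} is a Lipschitz function $\zeta$ with $0\le\zeta\le1$ and $|\nabla\zeta|\lesssim1/h$.

Mollification and truncation do not increase $\E$. Hence $\Lambda_q(\Omega)$ can be tested with any function in $W^{s,p}(\R^N)$ compactly supported in $\Omega$. Likewise, $\Cp(\Sigma;B)$ can be tested with any $\varphi\in\Lip(B)$ such that $\varphi\ge1$ on $\Sigma$. It is enough to use those with $0\le\varphi\le1$ and $\varphi=1$ near $\Sigma$, which we call \emph{competitors}.

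Symmetric decreasing rearrangement does not increase $\E$ either, see \cite{AL} and \cite[Theorem A.1]{FS}. Finally, the convexity of $t\mapsto|t|^p$ gives
\begin{equation}\label{eq:submod}
\E(\max\{v,w\})+\E(\min\{v,w\})\le\E(v)+\E(w).
\end{equation}

\subsection{Two elementary lemmas}
The estimates in the first lemma are standard, compare \cite{BS}. We include the proof because the independence of $s$ matters.

\begin{lemma}\label{lm:basic}
Let $h>0$, $A\subseteq\R^N$ measurable and $w\in L^p(\R^N)$.
\begin{enumerate}
\item[(i)] $\|w(\cdot+z)-w\|_p^p\lesssim|z|^{sp}\,\E(w)$ for every $z\in\R^N$.
\item[(ii)] $\E(w)\lesssim h^{-sp}\big(\|w\|_p^p+h^p\|\nabla w\|_p^p\big)$ if $w\in W^{1,p}(\R^N)$.
\item[(iii)] If $\zeta$ is a cut-off of scale $h$ vanishing outside $A$ and $v\in L^p(A)$, then
\[
\E(\zeta v)\le2^{p-1}\E(v;A)+C\,h^{-sp}\|v\|^p_{L^p(A)}.
\]
\item[(iv)] If $|B_{4h}(x)\setminus A|\gtrsim h^N$ for all $x\in A$ and $w$ vanishes outside $A$, then $\|w\|_p^p\lesssim h^{sp}\E(w)$.
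\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega(z)=\|w(\cdot+z)-w\|_p$ and $\omega^*(t)=\sup_{|z|\le t}\omega(z)$, so that $\E(w)=\int\omega^pK\,dz$. For $|z|\le t$ we average $\omega(z)\le\omega(k)+\omega(k+z)$ over $2t<|k|<3t$. This gives $\omega^*(t)^p\lesssim t^{-N}\int_{t<|k|<4t}\omega^p\,dk$, and hence
\[
s(1-s)\int_0^\infty\omega^*(t)^p\,t^{-1-sp}\,dt\lesssim\E(w).
\]
By subadditivity, $2\,\omega^*(t)\ge\min\{1,t/|z|\}\,\omega(z)$ for all $t>0$ and $z\ne0$. Now (i) follows from
\begin{equation}\label{eq:int}
s(1-s)\int_0^\infty\min\{1,t/h\}^p\,t^{-1-sp}\,dt=\frac{h^{-sp}}p .
\end{equation}
Point (ii) follows from \eqref{eq:int} and $\omega(z)\le\min\{2\|w\|_p,|z|\,\|\nabla w\|_p\}$.

For (iii), let $x\in A$. If $y\in A$ then $|D(\zeta v)|\le|Dv|+|v(x)||D\zeta|$, and if $y\notin A$ then $|D(\zeta v)|=|v(x)||D\zeta|$. Moreover $\int|D\zeta|^pK(x-y)\,dy\lesssim h^{-sp}$ by \eqref{eq:int}.

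For (iv), integrate $|w(x)|^p\lesssim h^{-N}\int_{B_{4h}}|w(x+z)-w(x)|^pdz$ over $A$ and use (i).
\end{proof}

In particular, by (ii) and (iv),
\begin{equation}\label{eq:ball}
\Lambda(B_r)\asymp r^{-sp}.
\end{equation}

\begin{lemma}\label{lm:ext}
Let $1/2\le r\le3/2$ and $v\in W^{s,p}(B_r)$. Set $\mathcal N=\E(v;B_r)+\|v\|^p_{L^p(B_r)}$.
\begin{enumerate}
\item[(i)] There is an extension $V$ of $v$ to $\R^N$, Lipschitz if $v$ is, with $\E(V)\lesssim\mathcal N$ and $\|V\|_p\lesssim\|v\|_{L^p(B_r)}$.
\item[(ii)] For $0<h\le r/2$ we have $\|v\|^p_{L^p(B_r)}\lesssim\|v\|^p_{L^p(B_{r-h})}+h^{sp}\mathcal N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we take $r=1$. Let $T(x)=x$ for $|x|\le1$ and $T(x)=x/|x|^2$ for $1<|x|<2$. This map is $1$-Lipschitz and at most two-to-one, and $|\det\nabla T|\ge4^{-N}$. Thus $\E(v\circ T;B_2)\lesssim\E(v;B_1)$, and likewise for the $L^p$ norms. We obtain $V$ by multiplying $v\circ T$ by a cut-off in $\Lip(B_2)$ equal to $1$ on $B_1$, and we apply Lemma \ref{lm:basic}(iii).

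For $x\in B_1$, the set $B_{3h}(x)\cap B_{1-h}$ contains $B_h((1-2h)x)$. Therefore
\[
|v(x)|^p\lesssim h^{-N}\int_{B_{3h}(x)\cap B_{1-h}}\big(|v(y)|^p+|V(x)-V(y)|^p\big)\,dy .
\]
Integrating over $B_1$ and using Lemma \ref{lm:basic}(i), we get (ii).
\end{proof}

\subsection{Basic properties of fractional capacity}
For $0<\rho<2$ and $\Omega$ open we set
\[
f(\rho)=\Cp(\overline{B_\rho};B_2),\qquad\kappa=f(1),\qquad
\delta(\Omega)=1-\frac{\Cp(\overline{B_1}\setminus\Omega;B_2)}{\kappa}.
\]
By Lemma \ref{lm:basic}, $f$ is positive and $f\asymp1$ on $[1/4,3/2]$. By scaling,
\begin{equation}\label{eq:adm}
B_r(x_0)\text{ is $\gamma$-admissible for }\Omega\quad\Longleftrightarrow\quad\delta\Big(\frac{\Omega-x_0}r\Big)\ge1-\gamma .
\end{equation}

\begin{lemma}\label{lm:f}
We have
\begin{equation}\label{eq:relax}
f(\rho)=\inf\big\{\E(w):\ w\in X,\ w\ge1\text{ a.e. in }B_\rho\big\}.
\end{equation}
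The function $f$ is continuous, $f(0^+)=\gamma_*\kappa$, and $|f(\rho)-f(\rho')|\lesssim|\rho-\rho'|$ on $[1/4,3/2]$. Moreover $\delta(\Omega)\lesssim|\Omega\cap B_1|$ for every open set $\Omega$.
\end{lemma}

\begin{proof}
If $T-\mathrm{id}$ is $\varepsilon$-Lipschitz on $\R^N$ with $\varepsilon\le1/2$, a change of variables gives $\E(w\circ T)\le(1+C\varepsilon)\E(w)$. We use radial maps $T$ which are piecewise affine in $|x|$.

Let $w$ be as in \eqref{eq:relax}. Take $T$ mapping $B_{\rho+\eta}$ onto $B_\rho$ and $B_{2-\eta}$ onto $B_2$, mollify $w\circ T$, and let $\eta\to0$. This proves \eqref{eq:relax}. Next, for $\rho'$ close to $\rho$, take $T$ mapping $B_{\rho'}$ onto $B_\rho$ and equal to the identity outside $B_2$. This gives the continuity and the Lipschitz bound. The value $f(0^+)$ is clear, since competitors for $\{0\}$ equal $1$ near $0$.

Finally, let $|B_\rho|=|B_1\setminus\Omega|$. The last claim is trivial if $\rho<1/4$. Otherwise, rearrangement gives $\Cp(\overline{B_1}\setminus\Omega;B_2)\ge f(\rho)$, and so $\delta(\Omega)\lesssim1-\rho\le1-\rho^N$.
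\end{proof}

\section{Capacitary estimates on balls}\label{sec:balls}

\subsection{Shells and perforations}
In this subsection $p=1$. We write $P=P_s$ and $I(E,E')=\iint_{E\times E'}|x-y|^{-N-s}dx\,dy$, so that $P(E)=2I(E,E^c)$. Rearrangement gives the isoperimetric inequality: for every set $E$ of finite measure and every ball $B$,
\begin{equation}\label{eq:iso}
P(E)\ge P(B)\Big(\frac{|E|}{|B|}\Big)^{1-\frac sN}\ge P(B)\,\frac{|E\cap B|}{|B|}.
\end{equation}
For $w\ge0$ we have the coarea formula $[w]_{W^{s,1}(\R^N)}=\int_0^\infty P(\{w>t\})\,dt$, see \cite{Vis}. Together with mollification it gives, as in \cite[Propositions 2.9 and 3.1]{BT},
\[
h_s(\Omega)=\inf_{S\Subset\Omega}\frac{P(S)}{|S|},\qquad
\tcap_{s,1}(\Sigma;B_2)=\inf\big\{P(O):\ O\text{ open},\ \Sigma\subseteq O\Subset B_2\big\},
\]
where $S$ ranges over measurable sets of positive measure. In particular $\tcap_{s,1}(\overline{B_1};B_2)=P(B_1)$. We will also use that subsets of a fixed ball with bounded $s$-perimeter form a precompact family in $L^1$, see \cite[Theorem 7.1]{DPV}.

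The next result is proved in Appendix \ref{sec:app}. In the terminology of \cite{BLP}, it says that spherical shells are $s$-calibrable.

\begin{proposition}\label{prop:shell}
Let $0\le t<b$. If $S\subseteq B_b\setminus B_t$ has positive measure, then
\[
\frac{P(S)}{|S|}\ge\frac{P(B_b\setminus B_t)}{|B_b\setminus B_t|}.
\]
\end{proposition}

An \emph{$(\varepsilon,M)$-perforation} is a set
\[
\Pi=\bigcup_{k\in x_0+\varepsilon\mathbb Z^N}\overline{B_\rho(k)},\qquad\text{with}\quad\rho\le\varepsilon/4,\quad P(B_\rho)=M\varepsilon^N .
\]
Given $M>0$, such sets exist for all small $\varepsilon$. The set $\Pi/r$ is an $(\varepsilon/r,Mr^s)$-perforation. The next lemma is a version for $p=1$ of the ``strange term'' of Cioranescu and Murat \cite{CM}. The separation of short and long range interactions follows Focardi \cite{Foc}.

\begin{lemma}\label{lm:hom}
Let $s$ be fixed, let $U$ be a ball, and let $\Pi_j$ be $(\varepsilon_j,M_j)$-perforations with $\varepsilon_j\to0$ and $M_j\ge M$. If $S_j\cap\Pi_j\cap U=\emptyset$ and $1_{S_j}\to1_S$ in $L^1_{\rm loc}(\R^N)$, then
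\[
\liminf_{j\to\infty}P(S_j)\ge P(S)+M\,|S\cap U| .
\]
\end{lemma}

\begin{proof}
Fix $0<\vartheta<1/2$ and $\tau>0$. Consider the open cubes $Q$ of side $\varepsilon_j$ centered at the balls of $\Pi_j$. Call $Q$ \emph{good} if $Q\subseteq U$ and $|Q\setminus S_j|\le\vartheta|Q|$. The step functions given by the averages of $1_{S_j}$ on the cubes converge to $1_S$ in $L^1_{\rm loc}$. Hence the good cubes have total volume at least $|S\cap U|-o(1)$.

On a good cube, the fractional Sobolev-Poincar\'e inequality \cite{BBM} applied to $1_{S_j}$ reads
\[
|Q\setminus S_j|^{1-\frac sN}\le C_s\,[1_{S_j}]_{W^{s,1}(Q)} .
\]
Let $\zeta$ be a cut-off of scale $\varepsilon_j$ which vanishes outside $Q$ and equals $1$ on $\Pi_j\cap Q$. Then $\zeta\,(1-1_{S_j})=1$ on this ball. By the coarea formula, \eqref{eq:iso} and Lemma \ref{lm:basic}(iii),
\[
M|Q|\le[\zeta\,(1-1_{S_j})]_{W^{s,1}(\R^N)}\le[1_{S_j}]_{W^{s,1}(Q)}+C_s\,\varepsilon_j^{-s}|Q\setminus S_j|\le\big(1+C_s\vartheta^{\frac sN}\big)[1_{S_j}]_{W^{s,1}(Q)} .
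\]
For large $j$, the sets $Q\times Q$ do not meet $\{|x-y|>\tau\}$. Fatou's lemma then gives
\[
\liminf_{j\to\infty}P(S_j)\ge\iint_{|x-y|>\tau}\frac{|1_S(x)-1_S(y)|}{|x-y|^{N+s}}\,dx\,dy+\frac{M\,|S\cap U|}{1+C_s\vartheta^{s/N}} .
\]
We conclude by letting $\tau,\vartheta\to0$.
\end{proof}

\subsection{The capacitary potential}
In this subsection $p>1$. The space $X$ with the norm $\E^{1/p}$ is uniformly convex. So \eqref{eq:relax} has a unique minimizer $u_\rho$, and every minimizing sequence converges to it in $X$. By truncation and rearrangement, $u_\rho$ is radial and nonincreasing, $0\le u_\rho\le1$, and $u_\rho=1$ on $B_\rho$. For $w\in X$ we set
\[
L_\rho(w)=\iint|Du_\rho|^{p-2}Du_\rho\,Dw\,d\nu .
\]
By minimality, $L_\rho(w)\ge0$ whenever $w\ge0$ a.e. in $B_\rho$. In particular, $L_\rho(w)$ depends only on the restriction of $w$ to $B_\rho$. We have the identity
\begin{equation}\label{eq:expand}
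\E(u_\rho-w)=f(\rho)-p\,L_\rho(w)+\iint\beta(Du_\rho,Dw)\,d\nu ,
\end{equation}
where $\beta(\xi,\eta)=|\xi-\eta|^p-|\xi|^p+p|\xi|^{p-2}\xi\eta\ge0$. This function satisfies
\begin{equation}\label{eq:beta}
\beta(0,\eta)=|\eta|^p,\qquad\beta(\xi,\xi)=(p-1)|\xi|^p,\qquad\beta(\xi,\eta)\le\varepsilon|\xi|^{p-1}|\eta|+C_\varepsilon|\eta|^p
\end{equation}
for every $\varepsilon>0$. The last bound follows from homogeneity and $\beta(1,\eta)=o(|\eta|)$ as $\eta\to0$.

We write $u=u_1$, $L=L_1$, $d(x)=(1-|x|)_+$ and
\[
\overline L(w)=\iint|Du|^{p-1}|Dw|\,d\nu\ge|L(w)| .
\]
By the Riesz representation theorem, there is a rotation invariant positive measure $\mu$ on $\overline{B_1}$ with $L(w)=\int w\,d\mu$ for $w\in\Lip(B_2)$. Its total mass is $L(u)=\kappa$.

\begin{lemma}\label{lm:decay}
For $1/2\le\rho\le1$ and $0<h\le1/2$ we have
\[
\E(u_\rho;B_{\rho+h})\lesssim h\qquad\text{and}\qquad1-u_\rho(x)\lesssim(|x|-\rho)_+^s .
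\]
\end{lemma}

\begin{proof}
Use \eqref{eq:expand} with $w=u_\rho-u_{\rho+h}$. Then $L_\rho(w)=0$, and $Dw=Du_\rho$ on $B_{\rho+h}\times B_{\rho+h}$. By \eqref{eq:beta} and Lemma \ref{lm:f},
\[
(p-1)\,\E(u_\rho;B_{\rho+h})\le f(\rho+h)-f(\rho)\lesssim h .
\]
The function $v=1-u_\rho$ vanishes on $B_\rho$ and takes values in $[0,1]$. Thus Lemma \ref{lm:ext}(ii) applies on $B_{\rho+h}$ with $\mathcal N\lesssim h$, and gives $\|v\|^p_{L^p(B_{\rho+h})}\lesssim h^{1+sp}$. Since $v$ is radially nondecreasing, $v\lesssim h^s$ on $B_{\rho+h/2}$. This proves the second bound for $|x|<\rho+1/4$, and for larger $|x|$ it is trivial.
\end{proof}

\begin{lemma}\label{lm:key}
Let $0<\ell\le1/8$ and $W\in\Lip(B_2)$.
\begin{enumerate}
\item[(i)] If $W$ vanishes outside $B_{1+\ell}$, then $\overline L(W)\lesssim G(\ell)^{1/p'}\big(\E(W)+\ell^{-sp}\|W\|_p^p\big)^{1/p}$.
\item[(ii)] If $W$ vanishes outside $B_\ell(z)$ with $|z|=1$, then $\overline L(W)\lesssim\ell^{N/p'}\E(W)^{1/p}$.
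\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=B_{1+2\ell}$ in case (i) and $A=B_{2\ell}(z)$ in case (ii). The pairs with $|x-y|<\ell$ and $DW\ne0$ lie in $A\times A$, and for them we use H\"older's inequality.

Now let $x\in B_{1+\ell}$ and $|x-y|\ge\ell$. Lemma \ref{lm:decay} gives $|Du|\lesssim|x-y|^s$, and $Du=0$ if $|x-y|<d(x)$. Also $\int_{|k|\ge r}|k|^{s(p-1)}K(k)\,dk\lesssim r^{-s}$. Using $|DW|\le|W(x)|+|W(y)|$ and symmetry, we obtain
\begin{equation}\label{eq:key}
\overline L(W)\lesssim\E(u;A)^{\frac1{p'}}\E(W)^{\frac1p}+\int|W|\,\max\{d,\ell\}^{-s}\,dx .
\end{equation}
In case (i) we have $\E(u;A)\lesssim\ell\le G(\ell)$ and
\begin{equation}\label{eq:weight}
\int_{B_{1+\ell}}\max\{d,\ell\}^{-a}\,dx\lesssim\ell^{-a}\,G(\ell).
\end{equation}
Since $a=sp'$, the claim follows from H\"older's inequality.

In case (ii), the ball $B_{1+2\ell}$ contains $\gtrsim\ell^{1-N}$ disjoint rotated copies of $A$, so $\E(u;A)\lesssim\ell^N$. By H\"older's inequality and Lemma \ref{lm:basic}(iv), the last term in \eqref{eq:key} is $\lesssim\ell^{-s+N/p'}\|W\|_p\lesssim\ell^{N/p'}\E(W)^{1/p}$.
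\end{proof}

\begin{lemma}\label{lm:gain}
Let $F\subseteq\overline{B_1}$ be compact and $A\ge1$. Let $W\in\Lip(B_2)$ satisfy $W\le0$ on $F$ and $\E(W)+\overline L(W)\le A\,L(W)$. Then
\[
\kappa-\Cp(F;B_2)\ge c(A,p)\,L(W).
\]
\end{lemma}

\begin{proof}
Let $\varphi_j$ be competitors for $\overline{B_1}$ converging to $u$ in $X$. For $t>0$ we have $\varphi_j-tW\ge1$ on $F$. Hence, by \eqref{eq:expand} and \eqref{eq:beta},
\[
\Cp(F;B_2)\le\E(u-tW)\le\kappa-t\,L(W)\big(p-\varepsilon A-C_\varepsilon A\,t^{p-1}\big).
\]
Choose $\varepsilon=1/(4A)$, and then $t$ with $C_\varepsilon A\,t^{p-1}=1/4$.
\end{proof}

\begin{proposition}[Hopf-type estimate]\label{prop:hopf}
For $0<t<1$ we have $\mu(\{d<t\})\gtrsim t^{1-s}$.
\end{proposition}

\begin{proof}
\emph{Step 1: $f(1)-f(1/2)\gtrsim1$.} In the open ball $B_1$, the measure $\mu$ has density
\[
m(x)=2\int_{\R^N\setminus B_1}(1-u(y))^{p-1}K(x-y)\,dy .
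\]
The kernel $K$ is subharmonic away from the origin. So $m$ is radial and subharmonic, hence nondecreasing in $|x|$. It follows that $\mu(B_{3/4})\le(3/4)^N\kappa$. Take a cut-off $W\in\Lip(B_2)$ of scale $1$, equal to $0$ on $\overline{B_{1/2}}$ and to $1$ on $\overline{B_1}\setminus B_{3/4}$. Then $L(W)\ge\kappa/4$, $\E(W)\lesssim1$ and $\overline L(W)\le\kappa^{1/p'}\E(W)^{1/p}\lesssim1$. We conclude by Lemma \ref{lm:gain}.

\emph{Step 2: $f(1)-f(1-h)\gtrsim h$ for $0<h<1/2$.} Let $1/2\le\tau\le1$ and $w(x)=u_{\tau(1-h)}(\tau x)$. The function $\min\{u,w\}\in X$ equals $1$ on $B_{1-h}$. The function $\max\{u,w\}$ equals $1$ on $B_1$ and vanishes outside $B_{2/\tau}$. By \eqref{eq:submod}, \eqref{eq:relax} and scaling,
\[
f(1-h)+\tau^{sp-N}f(\tau)\le f(1)+\tau^{sp-N}f(\tau(1-h)).
\]
Thus $f(\tau)-f(\tau(1-h))\le2^p\big(f(1)-f(1-h)\big)$. We add these inequalities for the values $\tau=(1-h)^j\ge1/2$, $j\ge0$. There are at most $2/h$ of them, and the left-hand sides add up to at least $f(1)-f(1/2)$. The claim follows from Step 1.

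\emph{Step 3.} Let $h=t/2$. Take $\zeta\in\Lip(B_2)$ with $0\le\zeta\le1$, equal to $0$ on $\overline{B_{1-2h}}$ and to $1$ on $B_1\setminus B_{1-h}$. Lemma \ref{lm:decay} gives $u-u_{1-h}\le Ch^s\zeta$ in $B_1$. By Step 2, \eqref{eq:expand} and the positivity of $L$,
\[
h\lesssim f(1)-f(1-h)\le p\,L(u-u_{1-h})\lesssim h^sL(\zeta)\le h^s\mu(\{d<t\}).\qedhere
\]
\end{proof}

\section{Poincar\'e inequalities}\label{sec:poincare}

In this section $1\le p<\infty$ and $\Omega$ is a non-empty open set. We start with Maz'ya's truncation argument, which is also used in \cite{CFXYYZ}.

\begin{lemma}\label{lm:plateau}
If $\Lambda(\Omega)<\lambda$, there is $w\in\Lip(\Omega)$ such that the set $Z=\{w=1\}$ satisfies
\[
\E(w)+\lambda\|w\|_p^p<2\cdot4^p\,\lambda\,|Z| .
\]
\end{lemma}

\begin{proof}
Take $0\le g\in\Lip(\Omega)$ with $\E(g)<\lambda\|g\|_p^p$. For $k\in\mathbb Z$ set $g_k=\min\{(g-2^k)_+,2^k\}$. Since $\sum_kg_k=g$ and $\sum_k|Dg_k|=|Dg|$, we have
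\[
\sum_k\big(\E(g_k)+\lambda\|g_k\|_p^p\big)<2\lambda\|g\|_p^p\le2\cdot4^p\lambda\sum_k2^{kp}\,|\{g\ge2^{k+1}\}| .
\]
Hence $w=2^{-k}g_k$ works for some $k$.
\end{proof}

\begin{proposition}\label{prop:small}
If $\Lambda(\Omega)<\lambda$, then for every $r>0$ there is $z\in\R^N$ with
\[
\Cp\big(\overline{B_r(z)}\setminus\Omega;B_{2r}(z)\big)\lesssim\lambda\,r^N .
\]
\end{proposition}

\begin{proof}
Let $w,Z$ be as in Lemma \ref{lm:plateau}, and let $\zeta\in\Lip(B_{2r})$ be a cut-off of scale $r$ equal to $1$ on $B_r$. For $z\in Z$ we test the capacity with $\zeta(\cdot-z)\,(1-w)$. By Lemma \ref{lm:basic}(iii) and $w(z)=1$, its energy is
\[
\lesssim\E(w;B_{2r}(z))+r^{-sp}\int_{B_{2r}}|w(z+k)-w(z)|^p\,dk .
\]
By Lemma \ref{lm:basic}(i), the integral of this expression over $z\in Z$ is $\lesssim r^N\E(w)\lesssim\lambda r^N|Z|$.
\end{proof}

\begin{proposition}[Poincar\'e-Sobolev versus Poincar\'e]\label{prop:q}
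For $p\le q<p^*_s$ we have
\[
\Lambda_q(\Omega)\asymp\Lambda_q(B_1)\,\Lambda(\Omega)^\theta .
\]
\end{proposition}

\begin{proof}
Both sides are homogeneous of degree $-\alpha<0$ under dilations. It is therefore enough to prove $\Lambda_q(\Omega)\gtrsim\Lambda_q(B_1)$ when $\Lambda(\Omega)=1$, and $\Lambda_q(\Omega)\lesssim\Lambda_q(B_1)$ when $\Lambda(\Omega)\le1$.

Let $\Lambda(\Omega)=1$ and $w\in C^\infty_0(\Omega)$. Cover $\R^N$ by balls $B_{1/2}(x_i)$ such that the balls $B_1(x_i)$ have bounded overlap. Since $q\ge p$, Lemma \ref{lm:basic}(iii) gives
\[
\Lambda_q(B_1)\|w\|_q^p\le\Lambda_q(B_1)\sum_i\|w\|^p_{L^q(B_{1/2}(x_i))}\lesssim\sum_i\Big(\E(w;B_1(x_i))+\|w\|^p_{L^p(B_1(x_i))}\Big)\lesssim\E(w).
\]

Let $\Lambda(\Omega)\le1$, and take $w,Z$ from Lemma \ref{lm:plateau} with $\lambda=2$. Let $g\in C^\infty_0(B_1)$ with $\|g\|_q=1$, and set $g_z=g(\cdot-z)$. As $\|g_z\|_{L^q(Z)}\le1$ and $q\ge p$,
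\[
\int\|wg_z\|_q^p\,dz\ge\int\|g_z\|^q_{L^q(Z)}\,dz=|Z| .
\]
On the other hand, by Fubini's theorem and \eqref{eq:ball},
\[
\int\E(wg_z)\,dz\le2^{p-1}\big(\E(w)\|g\|_p^p+\|w\|_p^p\,\E(g)\big)\lesssim|Z|\,\E(g).
\]
Since $wg_z\in\Lip(\Omega)$, we get $\Lambda_q(\Omega)\lesssim\E(g)$, and $g$ is arbitrary.
\end{proof}

The last inequality of this section requires no boundary condition on $\partial B_1\cap\Omega$.

\begin{proposition}\label{prop:neumann}
Let $v$ be a Lipschitz function vanishing near $\overline{B_1}\setminus\Omega$. Then
\[
\Lambda(\Omega)\,\|v\|^p_{L^p(B_1)}\lesssim\E(v;B_1)+\|v\|^p_{L^p(B_1)} .
\]
\end{proposition}

\begin{proof}
Call $\mathcal N$ the right-hand side, and assume $\lambda=\Lambda(\Omega)>0$. For $0<h\le1/2$, let $\zeta\in\Lip(B_1)$ be a cut-off of scale $h$ equal to $1$ on $B_{1-h}$. Then $\zeta v\in\Lip(\Omega)$, so
\[
\lambda\|v\|^p_{L^p(B_{1-h})}\le\E(\zeta v)\lesssim\mathcal N+h^{-sp}\|v\|^p_{L^p(B_1)} .
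\]
By Lemma \ref{lm:ext}(ii), there is $C_1=C_1(N,p)$ such that
\[
\lambda\|v\|^p_{L^p(B_1)}\le C_1(1+\lambda h^{sp})\,\mathcal N+C_1h^{-sp}\|v\|^p_{L^p(B_1)} .
\]
If $\lambda\ge2^{p+1}C_1$, we can choose $h^{sp}=2C_1/\lambda$ and absorb the last term. Otherwise the claim is trivial.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proofs}

By Proposition \ref{prop:q} and $0<\theta\le1$, Theorems \ref{thm:lower} and \ref{thm:upper} reduce to the inequalities
\[
\Phi(\gamma)\,R_\gamma(\Omega)^{-sp}\lesssim\Lambda(\Omega)\lesssim\Psi(\gamma)\,R_\gamma(\Omega)^{-sp},
\]
together with examples for which each of them can be reversed.

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
In Steps 1 and 2 we may assume $R_\gamma(\Omega)<\infty$.

\vskip.1cm\noindent
\emph{Step 1: $\Lambda(\Omega)R_\gamma(\Omega)^{sp}\gtrsim\gamma+\gamma_*$.} Let $r>R_\gamma(\Omega)$ and $\lambda>\Lambda(\Omega)$. Take $z$ from Proposition \ref{prop:small} and set $F=\overline{B_r(z)}\setminus\Omega$. The ball $B_r(z)$ is not $\gamma$-admissible, so $\Cp(F;B_{2r}(z))>\gamma\kappa r^{N-sp}$. In particular $F$ contains a point $x$, and hence
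\[
\Cp(F;B_{2r}(z))\ge\Cp(\{x\};B_{4r}(x))=\gamma_*\kappa\,(2r)^{N-sp}.
\]
Thus $\lambda r^{sp}\gtrsim\gamma+\gamma_*$, as claimed. This is the lower bound for $p=1$, and also for $p>1$ when $1-\gamma\gtrsim1$.

\vskip.1cm\noindent
\emph{Step 2: $p>1$ and $\gamma$ close to $1$.} We claim that there are $c_1,c_2>0$ such that, for $0<\ell\le1/8$,
\begin{equation}\label{eq:claim1}
\Lambda(\Omega)<c_1\ell^{-sp}\quad\Longrightarrow\quad\delta(\Omega-x_0)\ge c_2\,\ell^N\ \text{ for some }x_0 .
\end{equation}
Apply Proposition \ref{prop:small} with $r=\ell/2$, and translate $\Omega$ so that $|z|=1$. We get a competitor $\psi\in\Lip(B_\ell(z))$ for $\overline{B_{\ell/2}(z)}\setminus\Omega$ with $\E(\psi)\lesssim c_1\ell^{N-sp}$. Let $\zeta\in\Lip(B_{\ell/2}(z))$ be a cut-off of scale $\ell$ equal to $1$ on $B_{\ell/4}(z)$, and set
\[
W=\ell^s(\zeta-\psi).
\]
Then $W\le0$ outside $\Omega$. If $c_1\le1$, Lemmas \ref{lm:basic}(ii) and \ref{lm:key}(ii) give $\E(W)+\overline L(W)\lesssim\ell^N$.

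The layer $\overline{B_1}\cap\{d<\ell/8\}$ is covered by $\lesssim\ell^{1-N}$ rotated copies of $B_{\ell/4}(z)$. By Proposition \ref{prop:hopf}, $L(\zeta)\ge\mu(B_{\ell/4}(z))\gtrsim\ell^{N-s}$. By Lemma \ref{lm:key}(ii), $L(\psi)\lesssim c_1^{1/p}\ell^{N-s}$. For $c_1$ small we obtain $L(W)\gtrsim\ell^N$, and \eqref{eq:claim1} follows from Lemma \ref{lm:gain}.

If $1-\gamma\le c_28^{-N}$, define $\ell$ by $c_2\ell^N=1-\gamma$. For $r>R_\gamma(\Omega)$, the conclusion of \eqref{eq:claim1} fails for the set $\Omega/r$, by \eqref{eq:adm}. Hence $\Lambda(\Omega)r^{sp}\ge c_1\ell^{-sp}\gtrsim\Phi(\gamma)$. This completes the proof of the lower bound.

\vskip.1cm\noindent
\emph{Step 3: optimality for $p>1$.} If a ball of radius $r$ is $\gamma$-admissible for $\Omega=B_1$, then $1-\gamma\lesssim r^{-N}$ by \eqref{eq:adm} and Lemma \ref{lm:f}. Thus
\begin{equation}\label{eq:ballex}
\Lambda(B_1)\,R_\gamma(B_1)^{sp}\lesssim(1-\gamma)^{-\frac{sp}N}.
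\end{equation}
When $\gamma+\gamma_*$ is small we use instead
\[
\Omega_\rho=\R^N\setminus\bigcup_{k\in6\mathbb Z^N}\overline{B_\rho(k)},\qquad0<\rho\le1 .
\]
Let $\varphi\in\Lip(B_2)$ be a competitor for $\overline{B_\rho}$ with $\E(\varphi)\le2f(\rho)$. For large $r$, let $\zeta\in\Lip(B_{2r})$ be a cut-off of scale $r$ equal to $1$ on $B_r$. Then
\[
w=\Big(\zeta-\max_{k\in6\mathbb Z^N\cap B_{3r}}\varphi(\cdot-k)\Big)_+\in\Lip(\Omega_\rho).
\]
We have $\|w\|_p^p\gtrsim r^N$ and, by \eqref{eq:submod}, $\E(w)\lesssim r^{N-sp}+r^Nf(\rho)$. Letting $r\to\infty$ we get $\Lambda(\Omega_\rho)\lesssim f(\rho)$.

Now let $r\ge10\sqrt N$, and let $\varphi\in\Lip(B_{2r}(x_0))$ be a competitor for $\overline{B_r(x_0)}\setminus\Omega_\rho$. There are $\gtrsim r^N$ points $k\in6\mathbb Z^N$ with $B_2(k)\subseteq B_r(x_0)$. For each of them, let $m_k$ be the mean of $\varphi$ on $B_2(k)$. Since $\varphi-m_k=1-m_k$ on $\overline{B_\rho(k)}$, Lemma \ref{lm:basic}(iii) gives
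\[
(1-m_k)^pf(\rho)\lesssim\E(\varphi;B_2(k))+\|\varphi-m_k\|^p_{L^p(B_2(k))} .
\]
We sum over $k$, and use Jensen's inequality and Lemma \ref{lm:basic}(i):
\[
f(\rho)\sum_k(1-m_k)^p\lesssim\E(\varphi)+\int_{B_4}\|\varphi(\cdot+z)-\varphi\|_p^p\,dz\lesssim\E(\varphi).
\]
Also $\sum_km_k^p\lesssim\|\varphi\|_p^p\lesssim r^{sp}\E(\varphi)$. As $f(\rho)\lesssim1$, the two estimates give $f(\rho)\,r^N\lesssim r^{sp}\E(\varphi)$. Hence there is $c_0\le1$ such that
\[
\gamma<c_0\,f(\rho)/\kappa\quad\Longrightarrow\quad R_\gamma(\Omega_\rho)\le10\sqrt N .
\]
If $2(\gamma+\gamma_*)\le c_0$, by Lemma \ref{lm:f} we can choose $\rho$ with $c_0f(\rho)/\kappa=2(\gamma+\gamma_*)$. Then $\Lambda(\Omega_\rho)R_\gamma(\Omega_\rho)^{sp}\lesssim\gamma+\gamma_*\le\Phi(\gamma)$. Otherwise the right-hand side of \eqref{eq:ballex} is $\lesssim\Phi(\gamma)$.

\vskip.1cm\noindent
\emph{Step 4: optimality for $p=1$.} Let $M=2\gamma P(B_1)/\omega_N$, so that $s(1-s)M\asymp\gamma$. For large $j$, let $\Omega_j$ be the complement of a $(1/j,M)$-perforation. We test $h_s(\Omega_j)$ with $B_r$ minus the holes, each dilated by $3/2$ about its center, and let $r\to\infty$. The subadditivity of $P$ gives $h_s(\Omega_j)\lesssim M$, that is, $\Lambda(\Omega_j)\lesssim\gamma$. It remains to show that $R_\gamma(\Omega_j)\le1$ for some $j$.

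If not, each $\Omega_j$ has a $\gamma$-admissible ball of radius $r_j>1$. Rescaling it to $B_1$, we get $(\varepsilon_j,Mr_j^s)$-perforations $\Pi_j$ with $\varepsilon_j\to0$, and open sets $O_j$ such that
\[
\Pi_j\cap\overline{B_1}\subseteq O_j\Subset B_2,\qquad\limsup_{j\to\infty}P(O_j)\le\gamma P(B_1).
\]
Up to a subsequence, $O_j\to O$ in $L^1$. Apply Lemma \ref{lm:hom} to $S_j=O_j^c$ and $U=B_1$, and then use \eqref{eq:iso}:
\[
\gamma P(B_1)\ge P(O)+M|B_1\setminus O|\ge\frac{P(B_1)}{\omega_N}\big(|B_1\cap O|+2\gamma|B_1\setminus O|\big)\ge\min\{1,2\gamma\}\,P(B_1).
\]
This is a contradiction.
\end{proof}

\subsection{Proof of the sharp bound for the Cheeger constant}

\begin{proof}[Proof of Theorem \ref{thm:cheeger}]
Splitting the interactions, we find
\begin{equation}\label{eq:compl}
P(B\setminus E)=P(E)+P(B)-4I(E,B^c)\qquad\text{for every ball $B$ and every }E\subseteq B .
\end{equation}
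Consequently
\begin{equation}\label{eq:H}
H(\gamma)=\max_{0\le t\le\gamma^{1/(N-s)}}\frac{(1+\gamma)P(B_1)-4I(B_t,B_1^c)}{|B_1\setminus B_t|},
\end{equation}
and $H$ is continuous.

\vskip.1cm\noindent
\emph{The inequality.} By scaling, it is enough to prove $h_s(\Omega)\le H(\gamma)$ when $B_1$ is $\gamma$-admissible. Let $\gamma<\gamma'<1$, and take an open set $O$ with $\overline{B_1}\setminus\Omega\subseteq O\Subset B_2$ and $P(O)\le\gamma'P(B_1)$. Let $E=O\cap B_1$ and $|B_t|=|E|$. By \eqref{eq:iso} and \eqref{eq:submod},
\[
t^{N-s}P(B_1)\le P(E)\le P(O)+P(B_1)-P(O\cup B_1)\le\gamma'P(B_1).
\]
The function $x\mapsto\int_{B_1^c}|x-y|^{-N-s}dy$ is radial and subharmonic in $B_1$, hence nondecreasing in $|x|$. Thus $I(E,B_1^c)\ge I(B_t,B_1^c)$. Since $B_1\setminus E\Subset\Omega$, from \eqref{eq:compl} we get
\[
h_s(\Omega)\le\frac{P(B_1\setminus E)}{|B_1\setminus E|}\le\frac{(1+\gamma')P(B_1)-4I(B_t,B_1^c)}{|B_1\setminus B_t|}\le H(\gamma').
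\]
We then let $\gamma'\to\gamma$.

\vskip.1cm\noindent
\emph{Sharpness.} Let $t$ attain the maximum defining $H(\gamma)$. Set $M_0=(\gamma-t^{N-s})P(B_1)/|B_1\setminus B_t|$ and take $b>1$. If $M_0=0$, then $B_1$ is $\gamma$-admissible for $B_b\setminus\overline{B_t}$. We conclude by Proposition \ref{prop:shell}, letting $b\to1$.

If $M_0>0$, let $0<M<M_0$ and $\Omega_j=B_b\setminus(\overline{B_t}\cup\Pi_j)$, where $\Pi_j$ is a $(1/j,M)$-perforation. The set $\overline{B_1}\setminus\Omega_j$ is covered by $\overline{B_t}$ and by $(|B_1\setminus B_t|+o(1))\,j^N$ balls of $\Pi_j$. By subadditivity, for large $j$,
\[
\tcap_{s,1}(\overline{B_1}\setminus\Omega_j;B_2)\le P(B_t)+M|B_1\setminus B_t|+o(1)<\gamma P(B_1).
\]
Therefore $R_\gamma(\Omega_j)\ge1$ and $h_s(\Omega_j)\le H(\gamma)$.

Choose $S_j\Subset\Omega_j$ with $P(S_j)/|S_j|\le h_s(\Omega_j)+1/j$. These sets have bounded perimeter, and by \eqref{eq:iso} their volumes are bounded away from $0$. Along a subsequence, they converge in $L^1$ to a set $S\subseteq B_b\setminus B_t$ of positive measure. Along this subsequence, Lemma \ref{lm:hom} with $U=B_b$ and Proposition \ref{prop:shell} give
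\[
\liminf_{j\to\infty}h_s(\Omega_j)\ge\frac{P(S)}{|S|}+M\ge\frac{P(B_b\setminus B_t)}{|B_b\setminus B_t|}+M .
\]
The right-hand side tends to $H(\gamma)$ as $b\to1$ and $M\to M_0$.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
\emph{Case $p=1$.} By Theorem \ref{thm:cheeger}, it is enough to check that $s(1-s)H(\gamma)\asymp\ell_\gamma^{-s}$. The numerator in \eqref{eq:H} is at most
\[
4I(B_1\setminus B_t,B_1^c)\lesssim\frac1s\int_{B_1\setminus B_t}(1-|x|)^{-s}dx\lesssim\frac{(1-t)^{1-s}}{s(1-s)} .
\]
Since $|B_1\setminus B_t|\ge\omega_N(1-t)$ and $1-t\ge\ell_\gamma$, this gives one inequality. For the other, take $t=1-\ell_\gamma$ in the definition of $H$, and apply Lemma \ref{lm:basic}(iv) to $1_{B_1\setminus B_t}$ with $h=\ell_\gamma$.

\vskip.2cm\noindent
\emph{Case $p>1$.} We first note that
\begin{equation}\label{eq:Gscale}
G(\tau\ell)\le2\,\tau^{\frac s2}\,G(\ell)\qquad\text{for }0<\tau,\ell\le1 .
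\end{equation}
Indeed, in the integral \eqref{eq:G} for $G(\tau\ell)$, the values $t\le\sqrt\tau\,\ell$ contribute at most $\sqrt\tau\,\ell\le\sqrt\tau\,G(\ell)$. For the other values we have $\min\{1,\tau\ell/t\}\le\sqrt\tau\,\min\{1,\ell/t\}$, and $a\ge s$.

\vskip.1cm\noindent
\emph{Step 1: the inequality.} We claim that, for $0<\ell\le1$,
\begin{equation}\label{eq:claim2}
\Lambda(\Omega)\ge\ell^{-sp}\quad\Longrightarrow\quad\delta(\Omega)\lesssim G(\ell).
\end{equation}
Since $G(\ell)\ge\ell^a=(\ell^{sp})^{1/(p-1)}$, we may assume that $\ell^{-sp}$ exceeds any given constant depending on $N$ and $p$. In particular $\ell\le1/8$. Let $\varphi\in\Lip(B_2)$ be a competitor for $\overline{B_1}\setminus\Omega$, and set $v=1-\varphi$. Absorbing the last term in Proposition \ref{prop:neumann}, we get
\[
\ell^{-sp}\|v\|^p_{L^p(B_1)}\lesssim\E(v;B_1).
\]
Let $V$ be the extension of $v|_{B_1}$ given by Lemma \ref{lm:ext}. Let $W=\zeta V$, where $\zeta\in\Lip(B_{1+\ell})$ is a cut-off of scale $\ell$ equal to $1$ on $B_1$. By Lemma \ref{lm:basic}(iii) and the last inequality,
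\[
\E(W)+\ell^{-sp}\|W\|_p^p\lesssim\E(v;B_1).
\]
We now use \eqref{eq:expand} with $\rho=1$ and $w=u-\varphi$. On $B_1$ we have $w=v=W$, so $L(w)=L(W)$. On $B_1\times B_1$ we have $Du=0$, so $\beta(Du,Dw)=|Dv|^p$ there. By Lemma \ref{lm:key}(i) and Young's inequality,
\[
\kappa-\E(\varphi)\le p\,L(W)-\E(v;B_1)\le C\,G(\ell)^{\frac1{p'}}\E(v;B_1)^{\frac1p}-\E(v;B_1)\lesssim G(\ell).
\]
This proves \eqref{eq:claim2}.

Suppose that $B_1$ is $\gamma$-admissible and that $\Lambda(\Omega)=(\tau\ell_\gamma)^{-sp}$ with $\tau<1$. Then
\[
G(\ell_\gamma)=1-\gamma\le\delta(\Omega)\lesssim G(\tau\ell_\gamma)\le2\tau^{\frac s2}G(\ell_\gamma),
\]
so $\tau^{-sp}\lesssim1$. Hence $\Lambda(\Omega)\lesssim\Psi(\gamma)$ whenever $B_1$ is $\gamma$-admissible. The upper bound follows by scaling and taking the supremum over the admissible radii.

\vskip.1cm\noindent
\emph{Step 2: optimality.} We claim that there is $c_3\in(0,1]$ with the following property: for every $0<\ell\le1/8$ there is an open set $\Omega$ such that
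\begin{equation}\label{eq:claim3}
\Lambda(\Omega)\gtrsim\ell^{-sp},\qquad\delta(\Omega)\ge c_3\,G(\ell).
\end{equation}
With $\zeta$ as in Step 1, set $g=\zeta\,\ell^a\max\{d,\ell\}^{s-a}$. Note that $a-s=s/(p-1)$. By Fubini's theorem and Proposition \ref{prop:hopf},
\[
L(g)=\ell^a\Big(\kappa+(a-s)\int_\ell^1t^{s-a-1}\mu(\{d<t\})\,dt\Big)\gtrsim\ell^a\Big(1+s\int_\ell^1t^{-a}dt\Big).
\]
If $a\le1/2$ the last integral is at most $2$, while if $a>1/2$ then $s\gtrsim1$. In both cases
\[
L(g)\gtrsim\ell^a\int_\ell^1t^{-a}dt\gtrsim\ell+\ell^a\int_\ell^1t^{-a}dt=G(\ell),
\]
where we also used $\int_\ell^{2\ell}t^{-a}dt\gtrsim\ell^{1-a}$.

Let $\chi$ be the continuous $4$-periodic function which equals $1$ on $[0,1]$, equals $0$ on $[2,3]$, and is affine on $[1,2]$ and $[3,4]$. The functions $g\,\chi(x_1/\ell)$ and $g\,(1-\chi(x_1/\ell))$ add up to $g$. Hence one of them, say $W$, satisfies $L(W)\gtrsim G(\ell)$. We set $\Omega=\{W>0\}$. This set misses a family of parallel slabs of width $\ell$ and period $4\ell$, so $\Lambda(\Omega)\gtrsim\ell^{-sp}$ by Lemma \ref{lm:basic}(iv).

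On $B_{1+\ell}$ we have $|W|+\ell|\nabla W|\lesssim\ell^a\max\{d,\ell\}^{s-a}$. Since $(a-s)p=a$, Lemma \ref{lm:basic}(ii) and \eqref{eq:weight} give
\[
\E(W)+\ell^{-sp}\|W\|_p^p\lesssim\ell^{ap-sp-a}\,G(\ell)=G(\ell).
\]
By Lemma \ref{lm:key}(i), also $\overline L(W)\lesssim G(\ell)$. As $W=0$ outside $\Omega$, Lemma \ref{lm:gain} yields \eqref{eq:claim3}.

Finally, define $\tau\in(0,1)$ by $2\tau^{s/2}=c_3$, so that $\tau^{sp}\asymp1$. Let $\ell=\ell_\gamma/\tau$. If $\ell\le1/8$, take $\Omega$ from \eqref{eq:claim3}. By \eqref{eq:Gscale}, $1-\gamma=G(\tau\ell)\le\delta(\Omega)$. Thus $R_\gamma(\Omega)\ge1$ and $\Lambda(\Omega)\gtrsim\Psi(\gamma)$. If $\ell>1/8$, then $\Psi(\gamma)\lesssim1$, and $\Omega=B_1$ has the same two properties. In both cases $R_\gamma(\Omega)<\infty$ by Step 1.
\end{proof}

\appendix

\section{The Cheeger problem in a shell}\label{sec:app}

\begin{proof}[Proof of Proposition \ref{prop:shell}]
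For $t=0$ this is \eqref{eq:iso}, so let $t>0$ and $P(S)<\infty$. We mollify $1_S$ and average over rotations. This preserves the integral and does not increase the seminorm. By the coarea formula and Sard's lemma, some superlevel set $S'$ is a finite union of concentric shells with $P(S')/|S'|\le P(S)/|S|$. It lies in a shell only slightly larger than $B_b\setminus B_t$. The right-hand side of the claim is continuous in $(t,b)$, by \eqref{eq:compl}. We may therefore assume that
\[
S=S_J:=\{x:\ |x|^N\in J\},\qquad J\subseteq[t^N,b^N]\text{ a finite union of intervals}.
\]

We have $|S_J|=\omega_N|J|$ and $I(S_J,S_{J'})=\omega_N^2\iint_{J\times J'}k(\xi,\eta)\,d\xi\,d\eta$. Here $k(\xi,\eta)$ is the mean of $|x-y|^{-N-s}$ over $|x|^N=\xi$ and $|y|^N=\eta$. The classical formula for spherical means of powers of the distance gives, for $\xi<\eta$,
\[
k(\xi,\eta)=\eta^{-1-\frac sN}\,\Theta\big((\xi/\eta)^{\frac2N}\big),\qquad
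\Theta(y)={}_2F_1\Big(\frac{N+s}2,1+\frac s2;\frac N2;y\Big)=\sum_{n\ge0}c_n\,y^n .
\]
All the $c_n$ are positive, so $k(\xi,\eta)$ is decreasing in $\eta$ for $\eta>\xi$. We claim that
\begin{equation}\label{eq:slide}
P(S_{J-\tau})\le P(S_J)\qquad\text{for }0\le\tau\le\inf J .
\end{equation}
For $N=1$ this follows from $P(S_J)=2P(J)-4I(J,-J)$. Let $N\ge2$. The hypergeometric recursion gives
\[
(n+1)c_{n+1}-n\,c_n=\frac{n(1+s)+(N+s)(2+s)/4}{n+N/2}\,c_n\ge\Big(1+\frac sN\Big)c_n ,
\]
and hence $(1-y)\Theta'\ge(1+s/N)\Theta$. By convexity, $y^{1-N/2}-y\ge(N/2)(1-y)$. Therefore, with $y=(\xi/\eta)^{2/N}$,
\[
(\partial_\xi+\partial_\eta)\,k=\eta^{-2-\frac sN}\Big(\frac2N\big(y^{1-\frac N2}-y\big)\Theta'(y)-\Big(1+\frac sN\Big)\Theta(y)\Big)\ge0 .
\]
By symmetry this holds for all $\xi\ne\eta$. Thus
\[
P(S_{J-\tau})=2\omega_N^2\int_J\int_{(\tau,\infty)\setminus J}k(\xi-\tau,\eta-\tau)\,d\eta\,d\xi\le P(S_J),
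\]
which is \eqref{eq:slide}.

If $J$ is not an interval, write $J=J_1\cup J_2$, where $J_2$ is its last component. Then
\[
P(S_J)=P(S_{J_1})+P(S_{J_2})-4I(S_{J_1},S_{J_2}).
\]
Translate $J_2$ to the left until it touches $J_1$. The volume is unchanged, $P(S_{J_2})$ does not increase by \eqref{eq:slide}, and the interaction does not decrease. After finitely many such steps and one more use of \eqref{eq:slide}, we may assume $J=(t^N,\eta)$ with $\eta\le b^N$. By \eqref{eq:compl},
\[
P(S_{(t^N,\eta)})=P(B_t)+P(B_1)\,\eta^{1-\frac sN}-4\omega_N^2\int_0^{t^N}\!\!\int_\eta^\infty k(\xi,\eta')\,d\eta'\,d\xi .
\]
This is a concave function of $\eta$ which vanishes at $\eta=t^N$. Its ratio with $\omega_N(\eta-t^N)$ is therefore nonincreasing, and it is smallest at $\eta=b^N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} F. J. Almgren, E. H. Lieb, Symmetric decreasing rearrangement is sometimes continuous, J. Amer. Math. Soc. {\bf 2} (1989), 683--773.

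\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, Limiting embedding theorems for $W^{s,p}$ when $s\uparrow1$ and applications, J. Anal. Math. {\bf 87} (2002), 77--101.

\bibitem{BB} F. Bozzola, L. Brasco, Capacitary inradius and Poincar\'e-Sobolev inequalities, ESAIM Control Optim. Calc. Var. {\bf 31} (2025), Paper No. 26.

\bibitem{BT} F. Bozzola, M. Talluri, Maz'ya-type bounds for sharp constants in fractional Poincar\'e-Sobolev inequalities, preprint (2025), arXiv:2508.15564.

\bibitem{BLP} L. Brasco, E. Lindgren, E. Parini, The fractional Cheeger problem, Interfaces Free Bound. {\bf 16} (2014), 419--458.

\bibitem{BS} L. Brasco, A. Salort, A note on homogeneous Sobolev spaces of fractional order, Ann. Mat. Pura Appl. (4) {\bf 198} (2019), 1295--1330.

\bibitem{CFXYYZ} Y. Chen, R. L. Frank, J. Xiao, D. Yang, W. Yuan, Y. Zhang, Sharp fractional capacitary-distance Hardy inequalities, preprint (2026), arXiv:2611.22706.

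\bibitem{CM} D. Cioranescu, F. Murat, A strange term coming from nowhere, in {\it Topics in the mathematical modelling of composite materials}, Birkh\"auser, Boston, 1997, 45--93.

\bibitem{DQ} L. M. Del Pezzo, A. Quaas, A Hopf's lemma and a strong minimum principle for the fractional $p$-Laplacian, J. Differential Equations {\bf 263} (2017), 765--778.

\bibitem{DPV} E. Di Nezza, G. Palatucci, E. Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, Bull. Sci. Math. {\bf 136} (2012), 521--573.

\bibitem{Foc} M. Focardi, Aperiodic fractional obstacle problems, Adv. Math. {\bf 225} (2010), 3502--3544.

\bibitem{FS} R. L. Frank, R. Seiringer, Non-linear ground state representations and sharp Hardy inequalities, J. Funct. Anal. {\bf 255} (2008), 3407--3430.

\bibitem{IMS} A. Iannizzotto, S. Mosconi, M. Squassina, Global H\"older regularity for the fractional $p$-Laplacian, Rev. Mat. Iberoam. {\bf 32} (2016), 1353--1392.

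\bibitem{Lan} N. S. Landkof, {\it Foundations of modern potential theory}, Springer, New York, 1972.

\bibitem{Lieb} E. H. Lieb, On the lowest eigenvalue of the Laplacian for the intersection of two domains, Invent. Math. {\bf 74} (1983), 441--448.

\bibitem{Maz} V. Maz'ya, {\it Sobolev spaces with applications to elliptic partial differential equations}, second edition, Springer, Heidelberg, 2011.

\bibitem{MS} V. Maz'ya, M. Shubin, Can one see the fundamental frequency of a drum?, Lett. Math. Phys. {\bf 74} (2005), 135--151.

\bibitem{Vis} A. Visintin, Generalized coarea formula and fractal sets, Japan J. Indust. Appl. Math. {\bf 8} (1991), 175--201.

\end{thebibliography}

\end{document}
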